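\documentclass[a4paper, oneside, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand{\d}{\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}{\mathrm T}
\newcommand{\D}{\mathrm D}
\newcommand{\Sy}{\mathrm S}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\supp}{supp}

\title[Homotopic contact structures]{Homotopic contact structures with symplectomorphic symplectizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every odd dimension $\geq 5$, we construct infinitely many pairwise non-contactomorphic contact structures on one closed manifold which are homotopic as almost contact structures and have exact symplectomorphic symplectizations.
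\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed contact manifold $(M,\xi)$ cannot always be recovered from its symplectization $\Sy_\xi M$. This was shown by S.~Courte \cite{Cou14}, who found non-diffeomorphic contact manifolds of every dimension $\geq 5$ with exact symplectomorphic symplectizations. In \cite{Cou16} he obtained two such contact structures on a single manifold, $L(5,1)\times S^{2n-4}$; no diffeomorphism matches their first Chern classes. In both papers the examples are told apart by their underlying topology. In dimension $3$ this cannot happen, by recent work of N.~Iida \cite{Iid26a}, who deduces that overtwisted contact $3$-manifolds with symplectomorphic symplectizations are contactomorphic. One may therefore ask whether a contact structure is determined by its symplectization \emph{together with} its almost contact homotopy class. We show that it is not, and that the ambiguity can be infinite.

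\begin{thm}\label{main}
For every $n\geq 3$ there are a closed manifold $M$ of dimension $2n-1$ and contact structures $\xi_0,\xi_1,\xi_2,\dots$ on $M$ such that:
\begin{enumerate}
\item the $\xi_k$ are all homotopic as almost contact structures;
\item the symplectizations $\Sy_{\xi_k}M$ are all exact symplectomorphic;
\item the $(M,\xi_k)$ bound Weinstein domains with exact symplectomorphic completions;
\item for $k\neq l$, no diffeomorphism of $M$ sends the hyperplane field $\xi_k$ to $\xi_l$.
\end{enumerate}
\end{thm}

For $n\geq 4$, one can take for $(M,\xi_0)$ the unit cotangent bundle of $Q\times S^1$, where $Q$ is any closed $(n-1)$-manifold with fundamental group $\Z/4$. The case $Q=L(4,1)$ gives $M=L(4,1)\times S^1\times S^3$.

The structures $\xi_k$ are produced by Courte's construction, and the new point is to distinguish them. A symplectomorphism between two symplectizations cuts out an $h$-cobordism, so it has a Whitehead torsion (see section 2). We prove the following rigidity statement, in which $\D^*S^1=S^1\times[-1,1]\subset \T^*S^1$ and corners are rounded.

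\begin{thm}\label{simple}
Let $V$ and $V'$ be Weinstein domains of dimension $\geq 4$, and let $(M,\xi)$ and $(M',\xi')$ be the contact boundaries of $V\times\D^*S^1$ and $V'\times \D^*S^1$. Then every symplectomorphism $\Sy_\xi M\to\Sy_{\xi'}M'$, exact or not, has zero Whitehead torsion.
\end{thm}

Courte's construction associates to each $\tau\in\Wh(\pi_1M)$ a contact manifold $M_\tau$ with the same symplectization as $M$ (see section 3). These can all be contactomorphic to $M$, as happens after suitable connected sums \cite[Corollary 2.2]{Cou16}. For two large families we show that they are as distinct as the symmetries of $M$ allow.

\begin{thm}\label{classification}
Let $(M,\xi)$ be the contact boundary of one of the following:
\begin{enumerate}
\item[(a)] $V\times \D^*S^1$, where $V$ is a Weinstein domain of dimension $\geq 4$;
\item[(b)] $V_0\times \D^*S^3\times D^{2m}$, where $V_0$ is a Weinstein domain of dimension $4$ and $m\geq 2$.
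\end{enumerate}
Then $M_\tau$ and $M_{\tau'}$ are contactomorphic if and only if $\tau'=f_*\tau$ for some contactomorphism $f$ of $(M,\xi)$. In particular $M_\tau$ is not contactomorphic to $M$ when $\tau\neq0$.
\end{thm}

Every finitely presented group $\pi$ is the fundamental group of a manifold of type (b), in each odd dimension $\geq 13$. Whenever the standard involution of $\Wh(\pi)$ is non-trivial, such a manifold thus carries two homotopic, non-contactomorphic contact structures with exact symplectomorphic symplectizations (see lemma \ref{double}). All our examples need a non-zero Whitehead group, and we do not settle the simply connected case.

The proofs compute the torsion of one Hamiltonian Floer complex in two ways. For a small Hamiltonian it is the Morse-theoretic torsion that we want to control. On the other hand, a circle action lets us deform the Hamiltonian until it has no contractible orbit at all. The use of Whitehead torsion as a symplectic obstruction goes back to Y.~Eliashberg and M.~Gromov \cite{EG98}. Its invariance in Floer theory was proved by M.~Sullivan \cite{Sul02}; see \cite{Lee05, PB21} for the Hamiltonian case. Our proof of invariance adapts the action filtration argument of M.~Abouzaid and T.~Kragh \cite{AK18}. The closest results on fillings are those of K.~Barth, H.~Geiges and K.~Zehmisch \cite{BGZ19} and Z.~Zhou \cite{Zho23}. They determine fillings of $\partial(V\times D^2)$ up to $h$-cobordism under various assumptions, and leave the torsion undetermined.

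Sections 2 and 3 collect what we need on Whitehead torsion and on flexible Weinstein cobordisms. Section 4 sets up the Floer complex. The three theorems are proved in section 5, and section 6 lists some questions. Throughout, manifolds are connected, and contact structures are cooriented. Contactomorphisms preserve coorientations.

\section{Whitehead torsion}

Our references are \cite{Coh73, Mil66}. A homotopy equivalence $f:A\to B$ of finite complexes or compact manifolds has a torsion $\tau(f)\in\Wh(\pi_1B)$, and $f$ is \emph{simple} if $\tau(f)=0$. One has $\tau(g\circ f)=\tau(g)+g_*\tau(f)$. We also use the \emph{sum formula}. Suppose that $f:A_1\cup A_2\to B_1\cup B_2$ restricts to homotopy equivalences $f_1,f_2$ between the pieces and $f_0$ between their intersections. Then $f$ is a homotopy equivalence and $\tau(f)=\tau(f_1)+\tau(f_2)-\tau(f_0)$, where each term is pushed into $\Wh(\pi_1(B_1\cup B_2))$ and summed over components.

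The torsion $\tau(W)\in\Wh(\pi_1M)$ of an $h$-cobordism $(W;M,M')$ is that of the inclusion $M\to W$. We identify $\pi_1M$ with $\pi_1M'$ through $W$, and then torsion is additive under composition of cobordisms. For $\dim M\geq5$, the $s$-cobordism theorem says that $\tau$ is a bijection from $h$-cobordisms on $M$, up to diffeomorphism relative to $M$, to $\Wh(\pi_1M)$.

Let $M,M'$ be closed and let $\Psi:\R\times M\to\R\times M'$ be a diffeomorphism preserving the order of the ends. For large $b$, the region $W_\Psi$ between $\Psi(\{0\}\times M)$ and $\{b\}\times M'$ is an invertible cobordism, hence an $h$-cobordism. We set
\[\tau(\Psi)=\tau(W_\Psi)\in\Wh(\pi_1M).\]
This does not change if either hypersurface is moved by an isotopy, provided that we end with the first below the second. Stacking regions gives
\begin{equation}\label{additive}
\tau(\Psi'\circ\Psi)=\tau(\Psi)+\Psi_*^{-1}\tau(\Psi').
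\end{equation}

The next two lemmas provide spaces on which no torsion can be absorbed by a homotopy equivalence.

\begin{lem}\label{circle}
Let $K$ and $K'$ be compact manifolds. Every homotopy equivalence $h:K\times S^1\to K'\times S^1$ is simple.
\end{lem}

\begin{proof}
Let $c$ and $c'$ be the homology classes of the circle factors. Choose a primitive class $a\in H^1(K'\times S^1;\Z)$ which vanishes neither on $c'$ nor on $h_*c$. It is represented by a map $(x,q)\mapsto b(x)+kq$ to $S^1$ with $k\neq0$. This map is a fibre bundle with compact connected fibre. The same holds for $h^*a$.

By homotopy lifting we may assume that $h$ is a map over $S^1$. It is then a homotopy equivalence on each fibre. Cut $S^1$ into two arcs. The torsions of $h$ over either arc and over either endpoint all have the same image $\sigma$ in $\Wh(\pi_1(K'\times S^1))$. The sum formula gives $\tau(h)=2\sigma-2\sigma=0$.
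\end{proof}

\begin{lem}\label{sphere}
Let $K$ be a finite connected $2$-complex. Every self-homotopy equivalence $h$ of $K\times S^3$ is simple.
\end{lem}

\begin{proof}
(Compare \cite{Nic26}.) Take $h$ cellular. The chain complex of the universal cover is $C\oplus C[3]$, where $C$ is that of $\tilde K$. The summands lie in disjoint degrees, so $h$ induces a direct sum $h_0\oplus h_1$ of two self-equivalences of $C$, and $\tau(h)=\tau(h_0)-\tau(h_1)$. Let $u$ generate $H^3(K\times S^3;\Z)=\Z$. Cap product with $u$ induces $\pm\mathrm{id}:C[3]\to C$, and it is natural up to equivariant chain homotopy. As $h^*u=\pm u$, the map $h_1$ is homotopic to $\pm h_0$. Hence $\tau(h)=0$.
\end{proof}

Write $\sigma\mapsto\bar\sigma$ for the involution of $\Wh(\pi)$ induced by $g\mapsto g^{-1}$ and transposition.

\begin{lem}\label{nil}
For $\pi=\Z/4\times\Z$, the set $\{\sigma-\bar\sigma : \sigma\in\Wh(\pi)\}$ meets infinitely many orbits of $\operatorname{Aut}(\pi)$.
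\end{lem}

\begin{proof}
Put $G=\Z/4$. The Bass--Heller--Swan theorem \cite[Chapter XII]{Bas68} gives
\[\Wh(\pi)=\Wh(G)\oplus\tilde K_0(\Z G)\oplus N_+\oplus N_-,\]
where $N_+$ and $N_-$ are the copies of $NK_1(\Z G)$ coming from the subrings $\Z G[t]$ and $\Z G[t^{-1}]$. The involution exchanges these subrings, hence $N_+$ and $N_-$. So $\sigma\mapsto\sigma-\bar\sigma$ is injective on $N_+$. The group $NK_1(\Z G)$ is infinite \cite{Wei09}, while $\operatorname{Aut}(\pi)$ is finite.
\end{proof}

Our Floer complexes are only $\Z/2$-graded, so we spell out their torsion. Let $C=C_0\oplus C_1$ be a contractible complex of finitely generated, based, free $\Z[\pi]$-modules. Choose a complement $C'_i$ to the cycles in $C_i$. There is an isomorphism $C_1\to C_0$ equal to $\partial$ on $C'_1$ and to $(\partial|_{C_0'})^{-1}$ on the cycles, and $\tau(C)\in \Wh(\pi)$ is its class. Other complements change it by factors $1+N$ with $N^2=0$, so $\tau(C)$ is well defined. For $\Z$-graded complexes it is the usual torsion. It is additive in based short exact sequences of contractible complexes, because such a sequence is split by a chain map, which amounts to a triangular change of basis. Finally $\tau(D\otimes\Z[\pi])=0$ for every contractible based complex $D$ over $\Z$.

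\section{Weinstein $h$-cobordisms}

If $\alpha$ is a contact form for $\xi$, then $\Sy_\xi M=(\R\times M,\d(e^t\alpha))$. A symplectomorphism between symplectizations of closed manifolds preserves the order of the ends, since only the negative end has a neighbourhood of finite volume. So it has a torsion. A contactomorphism $g$ lifts to a symplectomorphism $\Sy g$, and $\tau(\Sy g)=0$.

For Weinstein structures we follow \cite{CE12}. A Weinstein structure in dimension $2n$ is \emph{subcritical} if all indices are $<n$. Subcritical structures are flexible, and so are compositions of flexible cobordisms. Homotopic Weinstein domains have contactomorphic boundaries and exact symplectomorphic completions. For a Weinstein domain $X$ of dimension $\geq6$, the map $\pi_1\partial X\to\pi_1X$ is an isomorphism. We rely on two results.

\begin{thm}[Cieliebak, Eliashberg {\cite[Theorem 14.3]{CE12}}]\label{unique}
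Consider two flexible Weinstein structures on a cobordism or domain of dimension $\geq6$ which agree near the negative boundary. If their symplectic forms are homotopic as non-degenerate $2$-forms relative to the negative boundary, then the two structures are Weinstein homotopic.
\end{thm}

\begin{thm}[Courte \cite{Cou14}]\label{courte}
Let $(M,\xi)$ be a closed contact manifold of dimension $\geq5$ and let $(W;M,M')$ be an $h$-cobordism.
\begin{enumerate}
\item A non-degenerate $2$-form given near $M$ extends to $W$, uniquely up to homotopy.
\item $W$ has a flexible Weinstein structure with critical points of index $2$ and $3$ only, which induces $\xi$ on $M$ and some contact structure $\xi'$ on $M'$.
\item There is an exact symplectomorphism $\Psi:\Sy_\xi M\to\Sy_{\xi'}M'$ with $\tau(\Psi)=\tau(W)$. If $(M,\xi)$ bounds a Weinstein domain $X$, the completions of $X$ and $X\cup W$ are exact symplectomorphic.
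\end{enumerate}
\end{thm}

These are lemmas 2.7 and 4.1, theorem 4.3 and section 4.2 of \cite{Cou14}; for the completions see also \cite[Section 3]{Cou16}. The value of $\tau(\Psi)$ is read off from the proof of theorem 4.3 there. That proof identifies both symplectizations with an infinite alternating composition of $W$ and its inverse, and under these identifications the levels $M$ and $M'$ are isotopic to the two boundary components of one copy of $W$.

We write $M_\tau$ for $(M',\xi')$ when $\tau(W)=\tau$. By the $s$-cobordism theorem and the two theorems above, $M_\tau$ is well defined up to a contactomorphism compatible with the identification $\pi_1M_\tau=\pi_1M$. In the same sense,
\begin{equation}\label{group}
M_0\simeq M\qquad\text{and}\qquad (M_\tau)_{\tau'}\simeq M_{\tau+\tau'}.
\end{equation}
A contactomorphism $f:M\to N$ yields contactomorphisms $M_\tau\to N_{f_*\tau}$ which induce $f_*$ on fundamental groups.

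An almost contact structure on $M$ is, up to homotopy, a complex structure on the bundle $\R\oplus\T M$. The classical doubling construction for $h$-cobordisms preserves it.

\begin{lem}\label{double}
Let $(M,\xi)$ be a closed contact manifold of dimension $\geq 5$, let $\sigma\in\Wh(\pi_1M)$ and put $\tau=\sigma-\bar\sigma$. Then $M_\tau$ is contactomorphic to $(M,\xi')$ for a contact structure $\xi'$ homotopic to $\xi$ as an almost contact structure.
\end{lem}

\begin{proof}
Let $(U;M,N)$ be an $h$-cobordism with torsion $\sigma$. Let $W=U\cup_N\bar U$ be its double along $N$, an $h$-cobordism from $M$ to $M$. As $\dim M$ is odd, the duality theorem \cite[Section 10]{Mil66} shows that $N\to U$ has torsion $-\bar\sigma$. Hence $\tau(W)=\tau$.

Since $\chi(U,M)=0$, there is a nowhere vanishing vector field $v$ on $U$, pointing inward along $M$ and outward along $N$. Choose a complementary hyperplane field $E$ tangent to the boundary. By theorem \ref{courte}(1), the complex structure on $\R\oplus \T M$ defined by $\xi$ extends to a complex structure $J$ on $\T U=\R v\oplus E$.

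On $W$, take the vector field equal to $v$ on $U$ and to $-v$ on $\bar U$, and the hyperplane field equal to $E$ on both halves. They identify $\T W$ with the pull-back of $\R\oplus E$ by the folding map $W\to U$. The pull-back of $J$ is an almost complex structure on $W$ which induces the almost contact structure of $\xi$ on both boundary components. By the uniqueness in theorem \ref{courte}(1), it is homotopic to one compatible with the flexible Weinstein structure of $W$.
\end{proof}

\section{Floer complexes}

Let $V$ be a Weinstein domain of dimension $\geq4$, and let $\hat V=V\cup([1,\infty[\times\partial V)$ be its completion, with Liouville form $r\alpha$ on the end. We regard $V$ as part of $\{r\leq 1\}$. On $\T^*S^1$ we use coordinates $q\in\R/\Z$, $p\in\R$ and the form $\d p\wedge\d q$. For $R>1$ set
\[E_R=\{r\geq R\}\cup\{|p|\geq R\}\subset\hat V\times\T^*S^1.\]

An exact symplectic manifold $(Y,\omega=\d\lambda)$ has an \emph{end of type $V$} if we are given a proper symplectic embedding $E_{R_0}\to Y$ which has relatively compact complement and induces an isomorphism of fundamental groups. The embedding need not respect primitives of the symplectic forms. For $R\geq R_0$, let $Z_R$ be the closure of $Y\setminus E_R$, a compact manifold with corners. Let
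\[j:V\times S^1\simeq\{r\leq R,\ p=-R\}\longrightarrow Z_R\]
be the inclusion of its bottom face. The boundary of $Z_R$ is also the boundary of the box $\{r\leq R,|p|\leq R\}$ in $\hat V\times \T^*S^1$, and it has the same fundamental group as this box. So $j$ induces an isomorphism onto $\pi=\pi_1Y$. The goal of this section is a dynamical criterion for $j$ to be a simple homotopy equivalence.

Hamiltonian vector fields are defined by $X_H\lrcorner\,\omega=-\d H$, so that $X_p=\partial_q$. Fix a compatible almost complex structure $J_V$ on $\hat V$ with $\d r\circ J_V=-r\alpha$ on the end, and let $i\partial_p=\partial_q$. Given $\epsilon>0$, a Hamiltonian $H:S^1\times Y\to\R$ is \emph{$\epsilon$-admissible} if, for some $R$,
\[H=\rho(p)\text{ on }E_R,\qquad\text{where }\rho'>0\text{ and }\rho(x)=\epsilon x\text{ for }|x|\geq R.\]
A pair $(H,J)$ is $\epsilon$-admissible if moreover $J=(J_t)_{t\in S^1}$ is compatible with $\omega$ and equals $J_V\oplus i$ on $E_R$. For fixed $\epsilon$ and $R$ such pairs form a connected space. By an \emph{orbit} we always mean a contractible $1$-periodic orbit.

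\begin{lem}\label{confine}
The orbits of $H$ lie in the interior of $Z_R$. Every solution $u:\R\times S^1\to Y$ of
\[\partial_su+J(\partial_tu-X_H)=0\]
asymptotic to orbits stays in $Z_R$. This remains true if $(H,J)$ depends on $s$, with $\epsilon$ and $R$ fixed.
\end{lem}

\begin{proof}
On $E_R$ we have $X_H=\rho'(p)\partial_q$. So $E_R$ is invariant, and the closed trajectories in it are non-zero multiples of the $q$-circle, which has infinite order in $\pi$.

The open sets $u^{-1}\{r>R\}$ and $u^{-1}\{|p|>R\}$ are relatively compact. On the first, the $\hat V$-component of $u$ is $J_V$-holomorphic, so $r\circ u$ is subharmonic. On the second, $(p+iq)\circ u+\epsilon s$ is locally holomorphic, so $p\circ u$ is harmonic. By the maximum principle both sets are empty.
\end{proof}

Since $\omega$ is exact there is no bubbling, and Floer theory applies as on a closed aspherical manifold. Call a pair \emph{regular} if its orbits are non-degenerate and its Floer cylinders are cut out transversally. Regular pairs are dense among admissible pairs with given $\epsilon$ and $R$. A regular pair has a $\Z/2$-graded Floer complex $\CF(H,J)$ over $\Z[\pi]$. It is generated by the lifts of the orbits to the universal cover of $Y$, and its differential counts lifted cylinders of index $1$, with the signs of \cite{FH93}. Choosing one lift of each orbit gives a basis, well defined up to $\pm\pi$. The differential decreases the action $\mathcal A_H(x)=\int H_t(x(t))\,\d t-\int x^*\lambda$. For fixed $\epsilon$, any two of these complexes are homotopy equivalent by continuation maps.

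\begin{lem}\label{invariance}
Fix $\epsilon$ and assume that the complexes $\CF(H,J)$ are contractible. Then they all have the same torsion.
\end{lem}

\begin{proof}
Join two regular pairs by a path of admissible pairs with a common $R$. After a generic perturbation inside $Z_R$, every orbit occurring along the path is non-degenerate or of birth-death type. Each Hamiltonian of the path then has finitely many orbits. As regular pairs are dense, it suffices to prove the following local statement: if $H^0$ has finitely many orbits $x_1,\dots,x_m$, then all regular pairs close enough to $(H^0,J^0)$ have the same torsion.

Choose small disjoint closed $C^0$-balls $U_k$ around the $x_k$ in the loop space. Let $(H,J)$ and $(H',J')$ be regular and $\delta$-close to $(H^0,J^0)$ in the $C^\infty$ topology. Below, $o(1)$ refers to $\delta\to0$. Each orbit of $H$ or $H'$ is $o(1)$-close to some $x_k$, and we give it the weight $\mathcal A_{H^0}(x_k)$. Use small regular perturbations of the straight homotopies to define the continuation map $\Phi:\CF(H,J)\to\CF(H',J')$, the map $\Phi'$ in the other direction, and the homotopies from $\Phi'\Phi$ and $\Phi\Phi'$ to the identity. A cylinder counted by one of these maps or by a differential, running from an orbit near $x_k$ to an orbit near $x_l$, has energy at most
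\[\mathcal A_{H^0}(x_k)-\mathcal A_{H^0}(x_l)+o(1).\]
There are finitely many weights, so for small $\delta$ all these maps respect the filtration by weight. Hence the graded pieces of the cone of $\Phi$ are contractible. Moreover, the cylinders that contribute to these graded pieces have energy $o(1)$.

For small $\delta$, such a cylinder $u$ has all its loops $u(s,\cdot)$ in a single $U_k$. Otherwise we would find, for a sequence $\delta\to0$, cylinders with $u(s_\delta,\cdot)\in\partial U_k$. They stay in $Z_R$ by lemma \ref{confine}. After translation by $s_\delta$, a subsequence would converge locally to a solution of zero energy for $(H^0,J^0)$. This would be an orbit of $H^0$ lying on $\partial U_k$, and there is none.

Lift each $U_k$ to the loop space of the universal cover, and use these lifts to choose the bases. Each graded piece of the cone of $\Phi$ then has the form $D\otimes\Z[\pi]$ for a based complex $D$ over $\Z$. Applying the augmentation $\Z[\pi]\to\Z$ shows that $D$ is contractible, so this piece has zero torsion. By additivity the cone has zero torsion, which means that $\tau(\CF(H,J))=\tau(\CF(H',J'))$.
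\end{proof}

\begin{prop}\label{criterion}
Suppose that for every $\epsilon>0$ there is an $\epsilon$-admissible Hamiltonian with no orbit. Then $j$ is a simple homotopy equivalence.
\end{prop}

\begin{proof}
Fix $R>R_0$. Choose a Morse function $h$ on $Y$ equal to $p$ on $E_R$. Choose a time-independent compatible $J$, equal to $J_V\oplus i$ on $E_R$, for which the gradient of $h$ is Morse--Smale. Along $\partial Z_R$ this gradient is $\partial_p$: it enters through the bottom face, leaves through the top face, and is tangent to $\{r=R\}$. So the Morse complex of $h$ over $\Z[\pi]$ is the based chain complex of a handle decomposition of $Z_R$ relative to its bottom face.

For small $\epsilon$, the orbits of $\epsilon h$ are the critical points of $h$, and its Floer cylinders are the negative gradient lines and are regular. This is the classical comparison of Floer and Morse theory \cite[Theorem 7.3]{SZ92}. Its proof applies here because all cylinders stay in $Z_R$ and have energy $O(\epsilon)$. Thus $\CF(\epsilon h,J)$ is the Morse complex.

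By hypothesis, another $\epsilon$-admissible pair has the zero complex. So the Morse complex is contractible, and its torsion vanishes by lemma \ref{invariance}. Since $j$ induces an isomorphism of fundamental groups, the result follows.
\end{proof}

\section{Main results}

\subsection{Circle actions}

In the next statement the circle action is not assumed to be related in any way to the coordinates on the end.

\begin{thm}\label{action}
Let $Y$ be an exact symplectic manifold with an end of type $V$. Suppose that $Y$ carries a Hamiltonian circle action whose trajectories are non-zero in $H_1(Y;\R)$. Then $j:V\times S^1\to Z_R$ is a simple homotopy equivalence.
\end{thm}

\begin{proof}
Fix $\epsilon>0$. We will find a closed $1$-form $a$ and an $\epsilon$-admissible Hamiltonian such that $a$ has positive integral along every trajectory $[0,1]\to Y$. Such a Hamiltonian has no contractible periodic orbit, so proposition \ref{criterion} will apply.

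\emph{Step 1: the form $a$.} Let $c$ be the class of the trajectories of the action and $c'$ the class of the $q$-circles in the end. Both are non-zero in $H_1(Y;\R)$. So some cohomology class takes the value $1$ on $c'$ and a non-zero value on $c$. After reversing the action if necessary, the latter value is positive. Represent this class by a closed form $a$ such that
\[a=\d q+\beta\quad\text{on }E_{R_0},\]
where $\beta$ is a closed form on $\hat V$ which is pulled back from $\partial V$ on $\{r\geq1\}$.

\emph{Step 2: a flow which never goes backward.} Let $\chi:\R\to[0,1]$ be compactly supported and equal to $1$ on $[-1,1]$. For $L>R_0$, consider on $E_{R_0}$ the compactly supported function
\[g=(R_0+2)\,\chi(r/L)\,\chi(p/L).\]
If $R_\alpha$ denotes the Reeb field of $\partial V$, then $a(X_g)=\partial_pg+\beta(R_\alpha)\,\partial_rg=O(1/L)$. Fix $L$ so large that $|a(X_g)|\leq1$.

Choose a smooth non-decreasing function $\kappa$ which vanishes on $]-\infty,-1]$ and satisfies $\kappa(x)-\kappa(-x)=x$. For instance, integrate a step function with $\kappa'(x)+\kappa'(-x)=1$. Set
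\[F=\kappa(p-g)-\kappa(-p-g).\]
Near $\partial Z_{R_0}$ we have $g=R_0+2$ and $|p|<R_0+1$, so $F$ vanishes there and extends by zero to $Y$. Where $g=0$ we have $F=p$. Hence $F=p$ on $E_{R_1}$ for some $R_1$, and the flow of $F$ is complete. On $E_{R_0}$,
\[X_F=\kappa'(p-g)\,(\partial_q-X_g)+\kappa'(-p-g)\,(\partial_q+X_g).\]
Consequently $a(X_F)\geq0$ on all of $Y$, and $a(X_F)=1$ on the invariant set $E_{R_1}$.

\emph{Step 3: one turn of the circle action.} Let $N$ be a compact set which contains $Z_{R_1}$ and is invariant under the action. Let $K$ be a compactly supported function equal to a Hamiltonian of the action near $N$, and let $\psi_t$ be its flow. The compact set $S=N\cup\supp K$ is invariant under $\psi_t$, and $\psi_1$ is the identity on $N$. Let $I(x)$ be the integral of $a$ along $(\psi_t(x))_{t\in[0,1]}$. Then
\[I=a(c)>0\text{ on }N,\qquad I=0\text{ outside }S,\qquad I\geq-C\text{ everywhere},\]
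for some constant $C>0$.

\emph{Step 4: the composition.} Choose $\rho:\R\to\R$ with $\rho'>0$, with $\rho'>C$ on $F(S)$, and with $\rho(x)=\epsilon x$ for large $|x|$. Let $\varphi_t$ be the flow of $\rho\circ F$, and let $I'(y)$ be the integral of $a$ along $(\varphi_t(y))_{t\in[0,1]}$. By step 2,
\[I'\geq0\text{ on }Y,\qquad I'=\rho'\circ F\text{ on }E_{R_1}.\]
Let $b:[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. The isotopy $\varphi_t\circ\psi_{b(t)}$ is generated by
\[H_t=\rho\circ F+b'(t)\,K\circ\varphi_t^{-1}.\]
This Hamiltonian is periodic in $t$ and equals $\rho(p)$ outside a compact set, so it is $\epsilon$-admissible. As $a$ is closed, its integral along the trajectory of $H$ starting at $x$ is $I(x)+I'(\psi_1(x))$. There are three cases.
\begin{itemize}
\item If $x\in N$, this is at least $a(c)>0$.
\item If $x\in S\setminus N$, then $\psi_1(x)\in S\setminus N\subset E_{R_1}$. So $I'(\psi_1(x))>C\geq -I(x)$.
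\item If $x\notin S$, then $\psi_1(x)=x\in E_{R_1}$, and the integral is $\rho'(F(x))>0$.
\end{itemize}
The integral is positive in each case, as required.
\end{proof}

\subsection{Symplectomorphic symplectizations}

\begin{proof}[Proof of theorem \ref{simple}]
Let $\Psi:\Sy_\xi M\to\Sy_{\xi'}M'$ be a symplectomorphism and put $X=V\times\D^*S^1$. We view $\Sy_\xi M$ as the complement of the skeleton in $Y=\hat V\times\T^*S^1$, and similarly for $M'$. Then $\Psi^{-1}$ identifies a neighbourhood of infinity in $\hat V'\times\T^*S^1$ with a neighbourhood of infinity in $Y$.

Let $Z_R\subset Y$ be the compact region defined by these new coordinates at infinity, for large $R$. After rounding corners, it is obtained from $X$ by attaching the $h$-cobordism $W_\Psi$. Since $\pi_1M=\pi_1X$, it follows that $Y$ has an end of type $V'$. It also follows that the inclusion $X\to Z_R$ is a homotopy equivalence with torsion $\tau(\Psi)$.

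Rotation of the factor $\T^*S^1$ of $Y$ is a Hamiltonian circle action whose trajectories are non-zero in $H_1(Y;\R)$. By theorem \ref{action}, the map $j:V'\times S^1\to Z_R$ is a simple homotopy equivalence. Therefore the homotopy equivalence
\[V\times S^1\longrightarrow X\longrightarrow Z_R\xrightarrow{\ j^{-1}\ }V'\times S^1\]
has torsion $\tau(\Psi)$, up to the identification of fundamental groups. This torsion vanishes by lemma \ref{circle}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $V$ be a Weinstein domain of dimension $2n-2$ with fundamental group $\Z/4$. For $n=3$, attach a Weinstein $2$-handle to $S^1\times D^3$ along a Legendrian knot representing four times a generator. For $n\geq4$, multiply this domain by a ball, or take $V=\D^*Q$ with $\pi_1Q=\Z/4$. Let $(M,\xi)$ be the boundary of $X=V\times\D^*S^1$, so that $\pi=\pi_1M=\Z/4\times\Z$.

By lemma \ref{nil}, there are elements $\tau_k=\sigma_k-\bar\sigma_k$, with $\tau_0=0$, which lie in pairwise distinct orbits of $\operatorname{Aut}(\pi)$. By lemma \ref{double}, we have $M_{\tau_k}\simeq(M,\xi_k)$ with $\xi_k$ homotopic to $\xi_0=\xi$. This proves (1). Theorem \ref{courte} gives (3), as well as exact symplectomorphisms $\Psi_k:\Sy_\xi M\to\Sy_{\xi_k}M$ with $\tau(\Psi_k)=\tau_k$. This proves (2).

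Suppose that $g$ is a contactomorphism from $(M,\xi_k)$ to $(M,\xi_l)$. By \eqref{additive}, the symplectomorphism $\Psi_l^{-1}\circ\Sy g\circ\Psi_k$ of $\Sy_\xi M$ has torsion $\tau_k-\theta_*\tau_l$ for some $\theta\in\operatorname{Aut}(\pi)$. This is zero by theorem \ref{simple}, so $k=l$.

Suppose finally that $g$ sends $\xi_k$ to $\xi_l$ and reverses the coorientation. Changing the sign of the symplectic forms, we regard $\Psi_l$ as a symplectomorphism $\Sy_{-\xi}M\to\Sy_{-\xi_l}M$. Now $(M,-\xi)$ is contactomorphic, by $p\mapsto-p$, to the boundary of $\bar V\times\D^*S^1$, where $\bar V$ is $V$ with the opposite Liouville form. So theorem \ref{simple} applies to $\Psi_l^{-1}\circ\Sy g\circ\Psi_k:\Sy_\xi M\to\Sy_{-\xi}M$, and again $k=l$. This proves (4).
\end{proof}

\subsection{Arbitrary fundamental groups}

To dispense with the factor $\Z$ in the fundamental group, we create it by attaching handles. The homotopy equivalence in the next proposition is known from \cite{BGZ19}; the point is that it is simple.

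\begin{prop}\label{subcritical}
Let $V$ be a subcritical Weinstein domain of dimension $2n-2\geq6$ and let $M=\partial(V\times D^2)$. Let $Z$ be a subcritical Weinstein domain and $f:M\to\partial Z$ a contactomorphism. Then the restriction $f_V:V\to Z$ of $f$ to $V\times\{1\}\subset M$ is a simple homotopy equivalence.
\end{prop}

\begin{proof}
Both $V\times D^2$ and $Z$ are built on their boundaries with handles of index $\geq n+1$. So $f_V$ induces isomorphisms on $\pi_k$ for $k\leq n-1$. Since $V$ and $Z$ are homotopy equivalent to complexes of dimension $\leq n-1$, Whitehead's theorem shows that $f_V$ is a homotopy equivalence.

The annulus $\D^*S^1$ is the union of $D^2$ and a Weinstein $1$-handle $h^1$. Hence $V\times\D^*S^1$ is obtained from $V\times D^2$ by attaching a Weinstein cobordism whose indices are at most $(n-2)+1$. Attach this cobordism to $Z$ by means of $f$. We get a subcritical Weinstein domain $Z^\sharp$ with the same contact boundary as $V\times\D^*S^1$. Its completion $Y$ has an end of type $V$, and each $Z_R$ is identified with $Z^\sharp$ after rounding corners.

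As a manifold, $Z^\sharp=Z\cup_f(V\times h^1)$. The bottom face $V\times S^1$ is the union of $V\times(\text{an arc of }\partial D^2)$ and $V\times(\text{a free side of }h^1)$. By the sum formula, $j:V\times S^1\to Z^\sharp$ is a homotopy equivalence, and $\tau(j)$ is the image of $\tau(f_V)$ under
\[\Wh(\pi_1V)\longrightarrow\Wh(\pi_1V\times\Z).\]
This map is split injective. By theorem \ref{action}, it is therefore enough to show that $Y$ is symplectomorphic to $\hat V\times\T^*S^1$.

Inside the end of $Y$, consider $X_0=\{r\leq1,\ |p+R_0+2|\leq1\}$. By translation in $p$ it is symplectomorphic to the subcritical domain $V\times\D^*S^1$. For large $R$ it lies in the interior of $Z_R$, and the inclusion $X_0\to Z_R$ is a homotopy equivalence because $j$ is one. Let $W$ be the region between $\partial X_0$ and $\partial Z_R$. By van Kampen's theorem, both boundary components of $W$ have the same fundamental group as $W$. By excision and Poincar\'e duality, $W$ is then an $h$-cobordism.

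Give $W$ the flexible Weinstein structure of theorem \ref{courte}. Then $X_0\cup W$ is a second flexible Weinstein structure on $Z^\sharp$. Its symplectic form agrees with the original one on $X_0$, so the two forms are homotopic by theorem \ref{courte}(1). By theorem \ref{unique} the two Weinstein structures are homotopic. So $Y$ is symplectomorphic to the completion of $X_0\cup W$, which is $\hat V\times\T^*S^1$ by theorem \ref{courte}(3).
\end{proof}

\begin{proof}[Proof of theorem \ref{classification}]
We first show that the existence of a contactomorphism $g:M\to M_\tau$ forces $\tau=0$.

In case (a), let $\Psi:\Sy M\to\Sy M_\tau$ be given by theorem \ref{courte}. Then $\Sy g^{-1}\circ\Psi$ has torsion $\tau$, which vanishes by theorem \ref{simple}.

In case (b), write the filling as $V\times D^2$ with $V=V_0\times\D^*S^3\times D^{2m-2}$, and put $n=m+5\geq 7$. The indices of $V$ are at most $5\leq n-2$, so $V$ is subcritical. Let $Z$ be the union of $V\times D^2$ and the Weinstein $h$-cobordism from $M$ to $M_\tau$. This cobordism has indices $2$ and $3$, so $Z$ is subcritical too. The inclusion $V\to Z$ has torsion $\tau$, while $g_V:V\to Z$ is simple by proposition \ref{subcritical}. Composing the first map with a homotopy inverse of the second gives a self-equivalence of $V$ whose torsion is the image of $\tau$ by an isomorphism. Now $V$ has the simple homotopy type of $K\times S^3$ for a finite $2$-complex $K$. So $\tau=0$ by lemma \ref{sphere}.

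Next, let $g:M_\tau\to M_{\tau'}$ be a contactomorphism, inducing an automorphism $\theta$ of $\pi_1M$. By \eqref{group} it yields a contactomorphism
\[f:M\simeq(M_\tau)_{-\tau}\longrightarrow(M_{\tau'})_{-\theta_*\tau}\simeq M_{\tau'-\theta_*\tau}\]
which also induces $\theta$. By the first part, $\tau'=\theta_*\tau$. Hence $f$ is a contactomorphism of $M$ with $f_*\tau=\tau'$. The converse was noted after \eqref{group}.
\end{proof}

\section{Questions}

The methods of this paper leave the following problems open.
\begin{enumerate}
\item Are two closed simply connected contact manifolds of dimension $\geq5$ contactomorphic as soon as their symplectizations are symplectomorphic? By \eqref{group}, a counterexample cannot come from a flexible $h$-cobordism. The corresponding question in dimension $3$ is also open; see \cite{Iid26a, Iid26b} for the known cases.
\item Let $X$ be any Weinstein domain of dimension $\geq 6$ and let $M=\partial X$. If $M_\tau$ is contactomorphic to $M$, is $\tau$ the torsion of a self-homotopy equivalence of $X$? Theorem \ref{classification} gives a positive answer for two families.
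\item Does proposition \ref{subcritical} hold for every Liouville filling $Z$? This would remove the assumption on the Whitehead group from the corresponding results of \cite{BGZ19, Zho23}. Our argument uses flexibility of $Z$ to obtain the circle action.
\end{enumerate}

\end{document}
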